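\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\mbbP}{\mathbb{P}}
\newcommand{\Cp}{C_{p}^{\gamma}}
\newcommand{\zb}{\bar{z}}

\begin{document}

\title{A Short Proof of the Wei--Hero Guarantee for Adaptive Estimation of Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Wei and Hero, which bounds the mean $q$th-power error of optimal two-stage sensing of a sparse signal in terms of a Chernoff coefficient. The final precision of each signal component is written as a convex combination of two terms. Convexity of $t^{-q/2}$ then bounds the error by sample averages of random variables with mean one, from which the finite-dimensional and asymptotic guarantees are read off with their original constants. The same convexity gives a converse, which proves tightness at low and high signal-to-noise ratio without solving for the optimal policy. As a by-product, the finite-dimensional bound is shown to need no exceptional event once its slack parameter is at least $\lceil q/2\rceil$ divided by the mean number of nonzero components.
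\end{abstract}

\begin{IEEEkeywords}
Adaptive sensing, sparse signals, resource allocation, Chernoff coefficient, convexity.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

An adaptive sensor uses its early measurements to decide where to take later ones. When the signal is sparse, a coarse first look can indicate the likely support, and the remaining resources can be spent there. The nonzero amplitudes are then estimated more accurately than under uniform sensing.

Bashan, Raich, and Hero \cite{bashan2008} found an optimal two-stage policy for a Bayesian version of this problem. Wei and Hero extended it to other losses and to more stages in \cite{wei2013}, and quantified the gain over uniform sensing in \cite{wei2015}. Their main result \cite[Thm.~1]{wei2015} has three parts: an error bound in dimension $N$ that comes with an explicit probability, a bound as $N\to\infty$, and tightness of the latter at both extremes of the signal-to-noise ratio (SNR). Later work on moving targets \cite{newstadt2014a} and multi-class targets \cite{newstadt2014b} obtains bounds by analyzing oracle and uniform policies. We know of no proof of \cite[Thm.~1]{wei2015} besides the original.

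That proof evaluates a proportional second-stage allocation and removes its random normalization with a tail bound. It then changes measure, applies Jensen's inequality to an auxiliary function $(\alpha+\beta x^{-2/q})^{-q/2}$ whose concavity has to be checked, and computes a negative moment of the posterior probability. Tightness is argued separately, by taking limits in the sorted and thresholded formula for the optimal allocation from \cite{wei2013} and in the auxiliary function.

The proof given here rests on the two-point inequality
\begin{equation}\label{eqn:convex}
\bigl(\theta+(1-\theta)u\bigr)^{-a}\le\theta+(1-\theta)u^{-a},\qquad a,u>0,\quad 0\le\theta\le1,
\end{equation}
applied before any expectation is taken. It needs no change of measure, no auxiliary function, and no formula for the optimal allocation. The asymptotic bound needs no tail estimate either. Bernstein's inequality serves only to evaluate the probability that appears in the finite-dimensional statement.

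Several ingredients are borrowed. The proportional allocation is from \cite{bashan2008} for $q=2$ and from \cite{wei2015} for general $q$. The high-probability event and the use of Bernstein's inequality for it are also from \cite{wei2015}. Rescaling a sum into a convex combination is a familiar way of proving Minkowski's inequality (see e.g.~\cite{maligranda1995}), and our converse is an instance of Radon's inequality, a known consequence of Jensen's \cite{ratiu2015}.

Sections \ref{sec:prob} and \ref{sec:policy} set up the model and the policies. Section \ref{sec:results} states and proves the theorem and then gives the by-product. Section \ref{sec:concl} concludes. Two routine facts about limits are verified in the appendices.

\section{Problem formulation}
\label{sec:prob}

We use the model of \cite{wei2015}. The pairs $(I_i,x_i)$, $i=1,\dots,N$, are i.i.d. With probability $1-p$, both $I_i$ and $x_i$ are zero. With probability $p$, $I_i=1$ and $x_i\sim\mathcal N(\mu,\sigma^2)$. We take $0<p\le1$, since for $p=0$ there is no error to bound. Component $i$ is observed in two stages,
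\[
y_i(k+1)=x_i+\frac{n_i(k+1)}{\sqrt{\lambda_i(k)}},\qquad k=0,1,
\]
with independent $\mathcal N(0,\nu^2)$ noise. Here $\lambda_i(k)\ge0$ is the sensing effort, and zero effort gives no observation. The second-stage efforts $\lambda_i(1)$ may depend on all first-stage observations, and the efforts of both stages sum to $N$. An estimate $\hat{\mathbf x}$ is judged by its error on the support,
\[
\E\sum_{i=1}^N I_i\,|\hat x_i-x_i|^q,\qquad q>0.
\]
Throughout, a bar denotes an average over $i=1,\dots,N$, and
\[
r=\frac{\sigma^2}{\nu^2},\qquad a=\frac q2,\qquad \gamma=\frac{2}{q+2}=\frac1{1+a}.
\]

\section{Effort allocation policies}
\label{sec:policy}

\subsection{Optimal two-stage policy}

As in \cite{wei2015}, the first stage gives each component the same effort $\lambda\in[0,1]$. After scaling by $\sqrt\lambda/\nu$, the first-stage observations $y_i$ are i.i.d.\ with density $f_p=pf_1+(1-p)f_0$, where $f_0$ and $f_1$ are the densities of
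\begin{equation}\label{eqn:f}
\mathcal N(0,1)\qquad\text{and}\qquad\mathcal N\bigl(\mu\sqrt{r\lambda}/\sigma,\;1+r\lambda\bigr).
\end{equation}
For $\lambda=0$ these observations are pure noise. The posterior probability that $I_i=1$ is $p_i=pf_1(y_i)/f_p(y_i)$.

Given $I_i=1$ and the observations from both stages, $x_i$ is Gaussian with variance $\sigma^2/t_i$, where $t_i=1+r\lambda+r\lambda_i(1)$ is the normalized precision. The mean of this Gaussian is the best estimate. Its error is $m_q\sigma^qt_i^{-a}$, where $m_q$ is the $q$th absolute moment of $\mathcal N(0,1)$. Since $t_i$ is determined by the first stage, the least expected error given the first-stage observations is
\begin{equation}\label{eqn:J1}
J_1^*(\lambda)=m_q\sigma^q\min\Bigl\{\sum_{i=1}^N p_i\,t_i^{-a}\;:\;t_i\ge1+r\lambda,\quad\bar t=1+r\Bigr\}.
\end{equation}
The optimal two-stage error is $J_0^*=\inf_{\lambda\in[0,1]}\E J_1^*(\lambda)$.

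\subsection{Non-adaptive policy}

Uniform sensing has $t_i=1+r$ for all $i$, so its error is $J^{\mathrm{na}}=m_q\sigma^qNp\,(1+r)^{-a}$. The gain due to adaptation is $G=J^{\mathrm{na}}/J_0^*$.

\section{Performance guarantees}
\label{sec:results}

The guarantees involve the Chernoff coefficient between $f_1$ and $f_p$ and one of its powers:
\[
\Cp=\int_{-\infty}^{\infty}f_1^{\gamma}(y)f_p^{1-\gamma}(y)\,dy,\qquad K=\bigl(\Cp\bigr)^{-\frac1{1-\gamma}}.
\]
The following properties, also noted in \cite{wei2015}, are verified in Appendix \ref{app:K}.

\begin{lemma}\label{lem:K}
For fixed $p$, $q$, and $\mu/\sigma$, the quantity $K$ is a continuous function of $r\lambda$ with values in $[1,1/p]$. It equals $1$ at $r\lambda=0$ and tends to $1/p$ as $r\lambda\to\infty$.
\end{lemma}

For $\epsilon\ge0$, we abbreviate the denominator in the bounds of \cite{wei2015} by
\begin{equation}\label{eqn:D}
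D_\epsilon(\lambda)=1+r+r\Bigl(\frac{K}{1+\epsilon}-1\Bigr)(1-\lambda)=1+r\lambda+r(1-\lambda)\frac{K}{1+\epsilon}.
\end{equation}

\subsection{Estimation gain: fixed fraction $p$ of nonzero components}
\label{subsec:main}

One point in the original statement needs interpretation. It says that $J_0^*$ is at most the right-hand side of \eqref{eqn:finite} below with probability at least \eqref{eqn:prob}, although $J_0^*$ is not random. In the proof in \cite{wei2015}, the probability is that of the first-stage event
\[
A=\Bigl\{\frac1N\sum_{i=1}^Np_i^\gamma\le(1+\epsilon)\,p^\gamma\Cp\Bigr\},
\]
and the argument bounds the error incurred on that event, $\E[J_1^*(\lambda)\mathbf 1_A]$. We prove the same bound for the larger quantity $\E[J_1^*(\lambda)\mid A]$. Section \ref{subsec:uncond} shows that the event cannot always be dropped, and gives a condition under which it can.

\begin{theorem}[Wei and Hero {\cite[Thm.~1]{wei2015}}]\label{thm:main}
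The following hold for every $q>0$.
\begin{enumerate}
\item[(i)] Let $N\ge1$ and $\epsilon>0$, and let $\lambda$ maximize $D_\epsilon$ over $[0,1]$. Then
\begin{equation}\label{eqn:finite}
\E[J_1^*(\lambda)\mid A]\le\frac{m_q\sigma^qNp}{\bigl[\max_{\lambda}D_\epsilon(\lambda)\bigr]^{q/2}},
\end{equation}
and $A$ has probability at least
\begin{equation}\label{eqn:prob}
1-\exp\left(-\frac{(\Cp)^2Np^\gamma\epsilon^2}{2\bigl(p^\gamma(V-(\Cp)^2)+\epsilon\Cp/3\bigr)}\right),\qquad
V=\begin{cases}C_p^{2\gamma},&\gamma\le\frac12,\\ p^{1-2\gamma},&\gamma>\frac12.\end{cases}
\end{equation}
\item[(ii)] For large dimension,
\begin{equation}\label{eqn:asymp}
\lim_{N\to\infty}\frac{J_0^*}{m_q\sigma^qNp}\le\frac1{\bigl[\max_\lambda D_0(\lambda)\bigr]^{q/2}},
\end{equation}
or equivalently,
\begin{equation}\label{eqn:gain}
\lim_{N\to\infty}G\ge\Bigl[1+\frac r{r+1}\max_{\lambda\in[0,1]}(K-1)(1-\lambda)\Bigr]^{q/2}.
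\end{equation}
\item[(iii)] With $p$ and $\mu/\sigma$ fixed, the ratio of the two sides of \eqref{eqn:asymp}, and of \eqref{eqn:gain}, tends to $1$ as $r\to0$ and as $r\to\infty$. In the second limit, the maximum is attained asymptotically by any $\lambda\to0$ with $r\lambda\to\infty$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix any $\lambda\in[0,1]$ and $\epsilon\ge0$, and define
\[
L_i=\frac{p_i}{p}=\frac{f_1(y_i)}{f_p(y_i)},\qquad z_i=\frac{L_i^\gamma}{\Cp},\qquad c=\frac{J_1^*(\lambda)}{m_q\sigma^qNp}.
\]
Each of the sequences $(L_i)$ and $(z_i)$ is i.i.d., positive, and bounded, and has mean $1$ because $y_i$ has density $f_p$. Since $1/\gamma=1+a$ and $K^{-a}=(\Cp)^{1+a}$,
\begin{equation}\label{eqn:Lz}
L_i=z_i\,(z_i/K)^a.
\end{equation}
By \eqref{eqn:J1}, $c$ is the minimum of $\frac1N\sum_iL_it_i^{-a}$ over feasible precisions $t_i$.

Allocate the second stage in proportion to $z_i$. With $\theta=(1+r\lambda)/D_\epsilon(\lambda)\in(0,1]$, the resulting precisions are
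\[
t_i=1+r\lambda+r(1-\lambda)\frac{z_i}{\zb}
=D_\epsilon(\lambda)\left(\theta+(1-\theta)\frac{(1+\epsilon)z_i}{K\zb}\right).
\]
Apply \eqref{eqn:convex} to the last parenthesis, multiply by $L_i$ using \eqref{eqn:Lz}, and average over $i$. This gives
\begin{equation}\label{eqn:key}
D_\epsilon(\lambda)^a\,c\;\le\;\theta\,\bar L+(1-\theta)\,\zb\left(\frac{\zb}{1+\epsilon}\right)^{a}.
\end{equation}

\emph{Part (i).} We have $A=\{\zb\le1+\epsilon\}$. On this event, the right-hand side of \eqref{eqn:key} is at most the average of the variables $\theta L_i+(1-\theta)z_i$. Each of these has mean $1$ and is an increasing function of $z_i$. Given the other $z_j$, conditioning on $A$ only truncates $z_i$ from above, so it cannot raise this mean. Hence $\E[c\mid A]\le D_\epsilon(\lambda)^{-a}$, which is \eqref{eqn:finite}.

Bernstein's inequality \cite[Ch.~2]{boucheron2013} states that i.i.d.\ variables with mean $1$, variance at most $v$, and $|z_i-1|\le M$ satisfy
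\[
\mbbP(\zb>1+\epsilon)\le\exp\left(-\frac{N\epsilon^2}{2(v+M\epsilon/3)}\right).
\]
Since $0<L_i\le1/p$, we may take $M=1/(p^\gamma\Cp)$. We may also take $v=V/(\Cp)^2-1$, because $\E L_i^{2\gamma}$ equals $C_p^{2\gamma}$ for $\gamma\le1/2$ and is at most $p^{1-2\gamma}\E L_i$ for $\gamma>1/2$. These values give \eqref{eqn:prob}.

\emph{Part (ii).} Take expectations in \eqref{eqn:key} with $\epsilon=0$. By the law of large numbers and bounded convergence,
\[
D_0(\lambda)^a\E c\le\theta+(1-\theta)\E\zb^{1+a}\longrightarrow1.
\]
Choosing $\lambda$ to maximize $D_0$ proves \eqref{eqn:asymp} and \eqref{eqn:gain}. The limits on their left-hand sides exist by subadditivity (Appendix \ref{app:limit}).

\emph{Part (iii).} For any feasible precisions, \eqref{eqn:Lz} and convexity of $t^{-a}$, now with weights $z_i/(N\zb)$, give
\begin{equation}\label{eqn:converse}
\frac1N\sum_{i=1}^NL_it_i^{-a}=\frac1N\sum_{i=1}^Nz_i\Bigl(\frac{Kt_i}{z_i}\Bigr)^{-a}\ge\zb\Bigl(\frac{K(1+r)}{\zb}\Bigr)^{-a}.
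\end{equation}
As $\E\zb^{1+a}\ge1$, it follows that $\E c\ge(K(1+r))^{-a}$. Together with part (ii),
\[
1\le\max_\lambda\frac{D_0(\lambda)}{1+r}\le\lim_{N\to\infty}G^{1/a}\le\max_\lambda K\le\frac1p.
\]
Now apply Lemma \ref{lem:K}. As $r\to0$, $\max_\lambda K\to1$. As $r\to\infty$ with $\lambda\to0$ and $r\lambda\to\infty$, $D_0(\lambda)/(1+r)\to1/p$. In either case the second and third members of the chain have the same limit.
\end{IEEEproof}

\begin{remark}
Tightness also holds if $\lambda=\lambda(r)$ is prescribed rather than optimized. The proof places $\lim_N\E c$ between $(K(1+r))^{-a}$ and $D_0(\lambda)^{-a}$, and the two forms of \eqref{eqn:D} give
\[
\frac{K(1+r)}{D_0(\lambda)}\le\min\Bigl\{K,\;\frac{1+r}{r(1-\lambda)}\Bigr\}.
\]
The right-hand side tends to $1$ as $r\to0$, and also as $r\to\infty$ with $\lambda\to0$ at any rate.
\end{remark}

The two terms of $D_0$ have a direct meaning. The prior and the first stage supply precision $1+r\lambda$, spread uniformly. The second stage supplies average precision $r(1-\lambda)$, and for large $N$ a unit spread in proportion to $z_i$ is worth $K$ uniform units. Convexity says that the two supplies together are worth at least the sum of their separate values. In terms of \cite{wei2015}, inequality \eqref{eqn:convex} is a tangent line to the auxiliary concave function used there. One tangent suffices, and it can be applied with the random normalization $\zb$ left in place.

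\subsection{Estimation gain: finite $N$ without an exceptional event}
\label{subsec:uncond}

This subsection is not needed for Theorem \ref{thm:main}. We first note that $J_0^*$ itself can exceed the right-hand side of \eqref{eqn:finite}. For $N=1$, the constraint in \eqref{eqn:J1} forces $t_1=1+r$, so $J_0^*=J^{\mathrm{na}}$. If $p<1$ and $0<\lambda<1$, however, then $f_1\ne f_p$ and $K>1$, so $D_\epsilon(\lambda)>1+r$ for small $\epsilon$. Inequality \eqref{eqn:key} shows that such failures are confined to $\epsilon=O(1/(Np))$.

\begin{prop}\label{prop:uncond}
If $\epsilon\ge\lceil q/2\rceil/(Np)$, then $J_0^*\le m_q\sigma^qNp\,\bigl[\max_\lambda D_\epsilon(\lambda)\bigr]^{-q/2}$.
\end{prop}

\begin{IEEEproof}
By \eqref{eqn:key}, it suffices to show that $\E\zb^{1+a}\le(1+\epsilon)^a$. We use a standard moment expansion; sharper bounds of this type appear in \cite{ahle2021}. Lemma \ref{lem:K} gives $\Cp\ge p^{1-\gamma}$, so $z_j\le1/p$. In $\E[z_{i_1}\cdots z_{i_k}z_j]$, the factor $z_j$ is independent of the others for all but at most $k$ values of $j$. Bounding it by $1/p$ for those values and summing over all indices yields
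\[
\E\zb^{k+1}\le\Bigl(1+\frac k{Np}\Bigr)\E\zb^{k}.
\]
Thus $\E\zb^{1+n}\le(1+\epsilon)^n$ for $n=\lceil a\rceil$. H\"older's inequality then gives $\E\zb^{1+a}\le(\E\zb)^{1-a/n}(\E\zb^{1+n})^{a/n}\le(1+\epsilon)^a$.
\end{IEEEproof}

In particular, for fixed $p$ and the choice $\epsilon=\omega(1/\sqrt N)$ made in \cite{wei2015}, the bound on $J_0^*$ holds with certainty for all large $N$. The proposition also allows $\epsilon\to0$ when $p$ vanishes, provided that $Np\to\infty$.

\section{Conclusion and future work}
\label{sec:concl}

The error bounds in \cite[Thm.~1]{wei2015} and their tightness follow from the convexity of $t^{-q/2}$. Applied across the two stages it gives the guarantee, and applied across the $N$ components it gives the converse. The inequalities \eqref{eqn:key} and \eqref{eqn:converse} hold for every realization of the first stage and use no independence. They may therefore help in analyzing policies with more stages, where the posterior probabilities become dependent and the precisions unequal.

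\appendices

\section{Proof of Lemma \ref{lem:K}}
\label{app:K}

By \eqref{eqn:f} and dominated convergence, $\Cp$ is a continuous function of $r\lambda$. H\"older's inequality gives $\Cp\le1$, with equality exactly when $f_1=f_p$, as happens at $r\lambda=0$. The inequalities $(pf_1)^{1-\gamma}\le f_p^{1-\gamma}\le(pf_1)^{1-\gamma}+f_0^{1-\gamma}$ give
\[
p^{1-\gamma}\le\Cp\le p^{1-\gamma}+\bigl(\max_yf_1(y)\bigr)^{\gamma}\int_{-\infty}^\infty f_0^{1-\gamma}(y)\,dy.
\]
The integral is a finite constant, and $\max_yf_1(y)=(2\pi(1+r\lambda))^{-1/2}\to0$ as $r\lambda\to\infty$. Raising to the power $-1/(1-\gamma)$ proves the lemma.

\section{Existence of the limit in $N$}
\label{app:limit}

Let $e_N(\lambda)$ denote $\E c$ in dimension $N$. Optimal precisions for two disjoint blocks of components are jointly feasible in \eqref{eqn:J1}, so the sequence $Ne_N(\lambda)$ is subadditive. Fekete's lemma, which says that $s_N/N\to\inf_ns_n/n$ for any subadditive sequence, gives $e_N(\lambda)\to\inf_ne_n(\lambda)$. Consequently,
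\[
\limsup_{N\to\infty}\,\inf_\lambda e_N(\lambda)\le\inf_\lambda\inf_ne_n(\lambda)\le\liminf_{N\to\infty}\,\inf_\lambda e_N(\lambda),
\]
and the limit in \eqref{eqn:asymp} exists.

\end{document}
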